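\documentclass[leqno]{amsart}
\usepackage{times}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbf R}}
\def\O{\mathcal O}
\def\T{\mathcal T}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{\partial}
\def\eps{\varepsilon}
\newcommand{\br}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Interacting coherent states: a linear proof]{Interacting coherent
states for Hartree equations: a linear proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the semiclassical Hartree equation with a smooth kernel, when the
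initial datum is a finite sum of coherent states. R.~Carles proved that the
solution stays within $\O(\sqrt\eps)$ of such a sum, in one critical and two
supercritical regimes. We give a short, self-contained proof which covers the
three regimes at once. Each packet is propagated by the linear equation whose
potential is generated by the exact solution, and the phase shifts of the
strongest regime are obtained from Ehrenfest's equation. There is no bootstrap
argument, and no second order expansion of the wave function. The proof needs
less regularity than the original one, and gives the phase shifts through a
linear ordinary differential equation.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We are interested in the limit $\eps\to0$ for the Hartree equation
\begin{equation}\label{eq:H}
 i\eps\d_t\psi^\eps+\frac{\eps^2}{2}\Delta\psi^\eps
 =V(t,x)\psi^\eps+\eps^\alpha\left(K*|\psi^\eps|^2\right)\psi^\eps,
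 \quad t\in\R_+=[0,\infty),\ x\in\R^d,
\end{equation}
where $d\ge1$, $\eps\in(0,1]$ and $\alpha\in\{1,1/2,0\}$. The initial datum is
made of $N$ wave packets,
\begin{equation}\label{eq:data}
 \psi^\eps(0,x)=\eps^{-d/4}\sum_{j=1}^N
 a_j\left(\frac{x-q_j^0}{\sqrt\eps}\right)e^{ip_j^0\cdot(x-q_j^0)/\eps},
\end{equation}
centered at pairwise distinct points $(q_j^0,p_j^0)$ of $\R^{2d}$. Carles
\cite{Ca} described $\psi^\eps$ on bounded time intervals, up to an error
$\O(\sqrt\eps)$ in $L^2$. The main case is $\alpha=0$. There, the natural
energy estimate for the difference between $\psi^\eps$ and an approximate
solution loses a factor $e^{Ct/\eps}$, and each packet acquires a phase shift
which the leading order formal computation misses. Our purpose is to give a
simpler proof of these results.

We measure the profiles in the spaces $\Sigma^n$, with norms
\begin{equation*}
 \|f\|_{\Sigma^n}=\sum_{|\beta|+|\gamma|\le n}\|y^\beta\d^\gamma f\|_{L^2(\R^d)},
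 \qquad \Sigma=\Sigma^1.
\end{equation*}

\begin{hyp}\label{hyp}
The functions $V\in C^3(\R_+\times\R^d)$ and $K\in C^3\cap W^{3,\infty}(\R^d)$
are real-valued, and $\d_x^\beta V$ is bounded for $|\beta|=2,3$. The profiles
$a_1,\dots,a_N$ belong to $\Sigma^3$.
\end{hyp}

This assumption is in force everywhere. It ensures that
\eqref{eq:H}--\eqref{eq:data} has a unique solution
$\psi^\eps\in C(\R_+;L^2)$ (see Remark~\ref{rem:exact}).

\subsection{The approximate solution}
Set $m_j=\|a_j\|_{L^2}^2$. Let $\kappa=1$ if $\alpha=0$, and $\kappa=0$
otherwise. The centers of the packets solve the globally Lipschitz system
\begin{equation}\label{eq:traj}
 \dot q_j=p_j,\qquad
 \dot p_j=-\nabla V(t,q_j)-\kappa\sum_km_k\nabla K(q_{jk}),\qquad
 q_{jk}:=q_j-q_k,
\end{equation}
with data $(q_j^0,p_j^0)$. Sums over $k$ run from $1$ to $N$, and include
$k=j$. With actions $S_j^\eps$ specified below, define the unitary operators
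$\T_j=\T_j^\eps(t)$ on $L^2$ by
\begin{equation*}
 (\T_jf)(x)=\eps^{-d/4}f\left(\frac{x-q_j(t)}{\sqrt\eps}\right)
 e^{i\left(S_j^\eps(t)+p_j(t)\cdot(x-q_j(t))\right)/\eps}.
\end{equation*}
The approximate packets are $\varphi_j^\eps=\T_ju_j$, where the envelopes
$u=(u_1,\dots,u_N)$ solve
\begin{equation}\label{eq:env}
 i\d_tu_j+\frac12\Delta u_j=Q_j[u]u_j,\quad u_j(0)=a_j,\qquad
 Q_j[u]:=V_j^0+\sum_kK_{jk}^0*|u_k|^2.
\end{equation}
Here $V_j^0(t,y)=\frac12\br{y,\nabla^2V(t,q_j)y}$, and
\begin{equation*}
 K_{jk}^0(t,y)=
 \begin{cases}
  K(q_{jk})&\text{if }\alpha=1,\\
  y\cdot\nabla K(q_{jk})&\text{if }\alpha=1/2,\\
  \frac12\br{y,\nabla^2K(q_{jk})y}&\text{if }\alpha=0.
 \end{cases}
\end{equation*}

\begin{proposition}\label{prop:env}
The system \eqref{eq:env} has a unique solution $u\in C(\R_+;\Sigma)^N$. It is
continuous in $\Sigma^2$, locally bounded in $\Sigma^3$, and
$\|u_j(t)\|_{L^2}^2=m_j$.
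\end{proposition}

We write
\begin{equation*}
 G_j(t)=\int y|u_j(t,y)|^2dy,\qquad
 S_j(t)=\int_0^t\Big(\frac12|p_j|^2-V(s,q_j)\Big)ds.
\end{equation*}

\subsection{Critical case: $\alpha=1$}
Here $S_j^\eps=S_j$. The envelope $u_j$ is the solution of the linear equation
with potential $V_j^0$ and datum $a_j$, multiplied by
$\exp(-i\sum_km_k\int_0^tK(q_{jk})ds)$.

\begin{theorem}\label{th:1}
Let $\alpha=1$. For every $T>0$ there is $C$ such that for all $\eps\in(0,1]$,
\begin{equation*}
 \sup_{t\in[0,T]}\Big\|\psi^\eps(t)-\sum_j\varphi_j^\eps(t)\Big\|_{L^2}
 \le C\sqrt\eps.
\end{equation*}
\end{theorem}

\subsection{Case $\alpha=1/2$}
The actions become
\begin{equation}\label{eq:S12}
 S_j^\eps(t)=S_j(t)-\sqrt\eps\sum_km_k\int_0^tK(q_{jk})ds.
\end{equation}
The envelope $u_j$ is the solution of the linear equation with potential
$V_j^0+\sum_km_k\,y\cdot\nabla K(q_{jk})$ and datum $a_j$, multiplied by
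$\exp(i\sum_k\int_0^t\nabla K(q_{jk})\cdot G_k\,ds)$.

\begin{theorem}\label{th:12}
Let $\alpha=1/2$. With the above actions and envelopes, the conclusion of
Theorem~\ref{th:1} holds.
\end{theorem}

\subsection{Case $\alpha=0$}
The trajectories \eqref{eq:traj} are now coupled, and
\begin{equation}\label{eq:S0}
 S_j^\eps(t)=S_j(t)+\sum_k\int_0^t
 \left(-m_kK(q_{jk})+\sqrt\eps\,\nabla K(q_{jk})\cdot G_k\right)ds.
\end{equation}
With $M_j(t)=\nabla^2V(t,q_j)+\sum_km_k\nabla^2K(q_{jk})$, the potential in
\eqref{eq:env} reads
\begin{equation}\label{eq:Q0}
 Q_j[u]=\frac12\br{y,M_jy}-\sum_k\br{\nabla^2K(q_{jk})G_k,y}
 +\frac12\sum_k\int\br{z,\nabla^2K(q_{jk})z}|u_k|^2dz.
\end{equation}
To define the phase shifts, introduce the linear map $L(t)$ on $(\R^d)^N$ and
the vectors $F_j[u](t)\in\R^d$ given by
\begin{align*}
 (Lg)_j&=M_jg_j-m_j\sum_k\nabla^2K(q_{jk})g_k,\\
 F_j[u]&=\frac12\int\nabla^3V(t,q_j)[y,y]\,|u_j(t,y)|^2dy\\
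 &\quad+\frac12\sum_k\iint\nabla^3K(q_{jk})[y-z,y-z]\,
 |u_j(t,y)|^2|u_k(t,z)|^2dydz,
\end{align*}
where $\nabla^3f(x)[y,y]=\sum_{l,n}y_ly_n\d_l\d_n\nabla f(x)$. Let
$H=(H_1,\dots,H_N)$ and $\theta_j$ be defined by
\begin{equation}\label{eq:theta}
 \ddot H+LH=-F[u],\quad H(0)=\dot H(0)=0;\qquad
 \theta_j(t)=\sum_k\int_0^t\nabla K(q_{jk})\cdot H_k\,ds.
\end{equation}
Since $L$ and $F[u]$ are continuous in time, $H$ is $C^2$. Thus
$\theta_j\in C^3(\R_+;\R)$ is independent of $\eps$, and
$\theta_j(0)=\dot\theta_j(0)=\ddot\theta_j(0)=0$.

\begin{theorem}\label{th:0}
Let $\alpha=0$. Suppose in addition that $\nabla^3K$ and $\nabla_x^3V(t,\cdot)$
are Lipschitz, uniformly in $t$. For every $T>0$ there is $C$ such that for
all $\eps\in(0,1]$,
\begin{equation*}
 \sup_{t\in[0,T]}\Big\|\psi^\eps(t)-\sum_je^{i\theta_j(t)}\varphi_j^\eps(t)
 \Big\|_{L^2}\le C\sqrt\eps.
\end{equation*}
\end{theorem}

\subsection{Comments}

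\subsubsection*{The results}
For $N=2$, the trajectories, actions and envelopes above are those of
\cite{Ca}, and Theorems~\ref{th:1}, \ref{th:12} and \ref{th:0} contain
Theorems~1.3, 1.5 and 1.9 of that paper (we follow the numbering of its arXiv
version). Our hypotheses are the same for $\alpha=1$, and weaker otherwise.
For $\alpha=1/2$, \cite{Ca} assumes $a_j\in\Sigma^5$ and five derivatives of
$V$ and $K$, where we use $\Sigma^3$ and three. For $\alpha=0$, it assumes
$\Sigma^7$ and seven derivatives, where we use $\Sigma^3$ and four.

The proof rests on three observations.
\begin{enumerate}
\item By conservation of mass alone, the exact potential
$V+\eps^\alpha K*|\psi^\eps|^2$ has bounded second and third derivatives,
uniformly in $\eps$. Propagating each packet in this given potential splits
$\psi^\eps$ into $N$ pieces, defined for all time.
\item The force due to the overlap of two pieces is bounded \emph{linearly} by
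the $\Sigma$ norms of their envelopes. Hence Gronwall's lemma bounds the exact
envelopes before any comparison with the approximate ones. After that, one
error estimate in $L^2$ is enough.
\item The phase shifts depend only on the first moments of the exact
envelopes. Ehrenfest's equation determines these moments up to $\O(\eps)$,
although the envelopes are known only up to $\O(\sqrt\eps)$.
\end{enumerate}

\subsubsection*{Comparison with related works}
To our knowledge, \cite{Ca} contains the only earlier proof of the three
theorems. For $\alpha=0$, it constructs the envelopes by an iterative scheme,
solves a singular nonlinear system for the exact envelopes locally in time,
and extends the solution by a bootstrap argument on the error in $\Sigma^3$.
To identify $\theta_j$, it then repeats the estimate in $\Sigma^4$, solves a
system of Schr\"odinger equations for a corrector, and proves a second order
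error estimate. None of these steps is needed here, and no result of
\cite{Ca} is used. We do keep its ansatz, its rescaled potentials and its
gauge transform, and our exact envelopes coincide with those of \cite{Ca}.
Lemma~\ref{lem:overlap} is a variant of \cite[Proposition~3.1]{Ca}, which
refines an estimate from \cite{CF}. What matters for us is the way
derivatives are shared between the two factors.

The linear theory of wave packets goes back to Hepp \cite{Hepp} and Hagedorn
\cite{Hag}. For one packet with $\nabla K(0)=0$, Athanassoulis, Paul, Pezzotti
and Pulvirenti \cite{APPP} and Cao and Carles \cite{CC} first bound the exact
envelope in $\Sigma^3$, and then compare envelopes in $L^2$.
Sections~\ref{sec:split} and \ref{sec:conv} carry their scheme over to several
packets. In their setting there is neither an overlap nor a singular phase.
The closed equation for the first moment of a single limiting envelope is
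noted in \cite{CC}.

Using Ehrenfest's equations \cite{Eh} to reduce a Hartree equation to linear
ones is the basis of the work of Belov, Trifonov and Shapovalov \cite{BTS}.
Kulagin and Shapovalov \cite{KS} extend that method to several
``quasiparticles'', using the same splitting as in (1) together with systems
of moments. These papers construct asymptotic solutions in a class of
functions concentrated on trajectories. Here, the concentration is proved for
the exact solution.

\subsubsection*{Notations}
From now on $T>0$ is fixed, and $t\in[0,T]$. We write $A\lesssim B$, or
$A=\O(B)$, when $|A|\le CB$ with $C$ independent of $\eps$, $t$ and the space
variables. The norm of $L^2(\R^d)$ is $\|\cdot\|$, its inner product is
$(\cdot,\cdot)$, and $\br y=(1+|y|^2)^{1/2}$.

\section{The linear equation}\label{sec:lin}

A real function $\Phi$ on $[0,T]\times\R^d$ is called \emph{admissible}, with
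constant $A$, if it is continuous together with its $y$-derivatives of order
at most three, and
\begin{equation*}
 |\d_y^\mu\Phi(t,y)|\le A\br y,\qquad 1\le|\mu|\le3.
\end{equation*}
The next lemma is standard. We prove it because $\Phi$ has limited smoothness.

\begin{lemma}\label{lem:lin}
Let $\Phi$ be admissible with constant $A$.
\begin{enumerate}
\item[(i)] For $a\in\Sigma^3$, the problem
$i\d_tu+\frac12\Delta u=\Phi u$, $u(0)=a$, has a solution
$u\in C([0,T];\Sigma^2)\cap C^1([0,T];L^2)$ such that
\begin{equation*}
 \|u(t)\|=\|a\|,\qquad\|u(t)\|_{\Sigma^3}\le C(A,T,d)\|a\|_{\Sigma^3}.
\end{equation*}
\item[(ii)] If $w,f\in C([0,T];L^2)$ satisfy
$i\d_tw+\frac12\Delta w=\Phi w+f$ in the sense of distributions, then
$\|w(t)\|\le\|w(0)\|+\int_0^t\|f(s)\|ds$. In particular, solutions are unique
in $C([0,T];L^2)$.
\item[(iii)] For $u$ as in {\rm(i)}, the first moment $G=\int y|u|^2dy$ is
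$C^2$, and
\begin{equation*}
 \dot G=\IM\int\bar u\nabla u\,dy,\qquad\ddot G=-\int\nabla\Phi\,|u|^2dy.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Multiplying $u$ by a time-dependent phase, we may assume $\Phi(t,0)=0$, so
that $|\Phi|\le A\br y^2$. Take a real $\chi\in C_c^\infty$ equal to $1$ on
the unit ball. For $R\ge1$, the potential $\Phi_R=\chi(y/R)\Phi$ is admissible
with constant $C(d)A$. Multiplication by $\Phi_R$ is bounded on $\Sigma^3$,
where $e^{it\Delta/2}$ is a strongly continuous group. Duhamel's formula
therefore gives a solution $u_R\in C([0,T];\Sigma^3)$ for the potential
$\Phi_R$. As $\Phi_R$ is real and bounded, its propagator is unitary on $L^2$,
and (ii) holds for $\Phi_R$.

For $|\beta|+|\gamma|\le3$, the function $y^\beta\d^\gamma u_R$ solves the same
equation with a source. This source is a linear combination of terms
$y^{\beta'}\d^{\gamma'}u_R$ with $|\beta'|+|\gamma'|\le3$, and of terms
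$y^\beta(\d^\mu\Phi_R)\d^{\gamma-\mu}u_R$ with $0\ne\mu\le\gamma$. Its $L^2$
norm is at most $C(A,d)\|u_R\|_{\Sigma^3}$, so Gronwall's lemma gives the
stated bound for $u_R$. Next, for $R'\ge R$,
\begin{equation*}
 \|u_R(t)-u_{R'}(t)\|\le\int_0^t\|(\Phi_R-\Phi_{R'})u_{R'}\|ds
 \le\frac CR\sup_{[0,T]}\|\br y^3u_{R'}\|.
\end{equation*}
Thus $u_R$ converges in $C([0,T];L^2)$, and in $C([0,T];\Sigma^2)$ by
interpolation. The limit solves the equation, hence lies in $C^1([0,T];L^2)$,
and it inherits the mass and the $\Sigma^3$ bound.

(ii) Fix $t$ and $b\in\Sigma^3$. By (i) and time reversal, the homogeneous
equation has a solution $\phi$ on $[0,t]$ with $\phi(t)=b$. Since $w$ is $C^1$
with values in the dual of $\Sigma^2$, we have
$\frac d{ds}(w,\phi)=(-if,\phi)$. Hence
$|(w(t),b)|\le(\|w(0)\|+\int_0^t\|f\|)\|b\|$, and $\Sigma^3$ is dense in $L^2$.

(iii) For $B=y_l$ or $B=-i\d_l$, we have
$\frac d{dt}(Bu,u)=2\RE(Bu,\d_tu)$. Substitute the equation, and integrate by
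parts.
\end{proof}

\begin{remark}\label{rem:exact}
For fixed $\eps$, the scaling $x=\sqrt\eps y$ makes the lemma available for
$i\eps\d_t+\frac{\eps^2}2\Delta-U$, with $U$ admissible. The case $U=V$ gives
a unitary propagator on $L^2$. The map $\psi\mapsto(K*|\psi|^2)\psi$ is
Lipschitz on bounded sets of $L^2$, so \eqref{eq:H} has a unique local
solution in $L^2$, as in \cite{CC}. The potential
$V+\eps^\alpha K*|\psi^\eps|^2$ is admissible, so (ii) gives
$\|\psi^\eps(t)\|\le\sum_j\|a_j\|$, and the solution is global.
\end{remark}

\section{The rectangle terms}\label{sec:overlap}

\begin{lemma}\label{lem:overlap}
Let $j\ne k$ and $0\le n\le3$. Uniformly with respect to
$g\in W^{n,\infty}$ and $f,h\in\Sigma^n$,
\begin{equation*}
 B(g,f,h):=\int g\;\T_jf\;\overline{\T_kh}\,dx
 =\O\Big(\eps^{n/2}\|g\|_{W^{n,\infty}}
 \sum_{l=0}^n\|f\|_{\Sigma^l}\|h\|_{\Sigma^{n-l}}\Big).
\end{equation*}
\end{lemma}

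\begin{proof}
Regard $q_1,\dots,q_N$ as given. Then all the curves $(q_j,p_j)$ solve one and
the same Lipschitz system,
\begin{equation*}
 \dot q=p,\qquad\dot p=-\nabla V(t,q)-\kappa\sum_lm_l\nabla K(q-q_l(t)).
\end{equation*}
They start from distinct points, so they never meet, and
$|q_j-q_k|+|p_j-p_k|\ge\eta>0$ on $[0,T]$. On the other hand,
\begin{equation*}
 x\T_jf=q_j\T_jf+\sqrt\eps\,\T_j(yf),\qquad
 \eps\nabla\T_jf=ip_j\T_jf+\sqrt\eps\,\T_j\nabla f.
\end{equation*}
Compute $\int xg\,\T_jf\,\overline{\T_kh}$ in two ways, and expand
$\int\nabla(g\,\T_jf\,\overline{\T_kh})=0$. This gives
\begin{align*}
 (q_j-q_k)B(g,f,h)&=\sqrt\eps\,\big(B(g,f,yh)-B(g,yf,h)\big),\\
 (p_j-p_k)B(g,f,h)&=i\sqrt\eps\,\big(B(g,\nabla f,h)+B(g,f,\nabla h)
 +\sqrt\eps\,B(\nabla g,f,h)\big).
\end{align*}
The case $n=0$ is the Cauchy--Schwarz inequality. The two identities and the
lower bound $\eta$ give the step from $n$ to $n+1$.
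\end{proof}

\section{The envelope equations}\label{sec:env}

\begin{proof}[Proof of Proposition~\ref{prop:env}]
When the masses equal $m_k$, the polynomial $P_j=Q_j[u]-Q_j[u](t,0)$ does not
depend on $u$ if $\alpha>0$. If $\alpha=0$, it depends on $u$ only through
$G=(G_1,\dots,G_N)$, by \eqref{eq:Q0}. In that case let $g$ solve
\begin{equation}\label{eq:G}
 \ddot g+Lg=0,\qquad g_j(0)=\int y|a_j|^2dy,\qquad
 \dot g_j(0)=\IM\int\bar a_j\nabla a_j\,dy,
\end{equation}
and define $P_j$ with $g$ in place of $G$. In all cases, let $\tilde u_j$ be
given by Lemma~\ref{lem:lin} with potential $P_j$ and datum $a_j$.

If $\alpha=0$, Lemma~\ref{lem:lin}(iii) shows that the first moment
$\tilde G_j$ of $\tilde u_j$ satisfies
\begin{equation*}
 \ddot{\tilde G}_j+M_j\tilde G_j=m_j\sum_k\nabla^2K(q_{jk})g_k.
\end{equation*}
So does $g_j$, with the same data, hence $\tilde G=g$. Consequently, in all
cases,
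\begin{equation*}
 u_j=\tilde u_j\exp\Big(-i\int_0^tQ_j[\tilde u](s,0)ds\Big)
\end{equation*}
solves \eqref{eq:env}, and has the stated properties.

Conversely, if $u\in C([0,T];\Sigma)^N$ is a solution, then $Q_j[u]$ is
admissible and Lemma~\ref{lem:lin} applies to $u_j$. The masses are conserved,
and for $\alpha=0$ the moment $G$ solves \eqref{eq:G}. So $u_j$ equals
$\tilde u_j$ up to a time-dependent phase, which must be the one above.
\end{proof}

\section{Splitting the exact solution}\label{sec:split}

\subsection{The exact envelopes}
Set $U^\eps=V+\eps^\alpha K*|\psi^\eps|^2$, and treat it as a given potential.
Since $\dot q_j=p_j$, a direct computation gives
\begin{equation*}
 \Big(i\eps\d_t+\frac{\eps^2}2\Delta-U^\eps\Big)\T_jf
 =\eps\,\T_j\Big(i\d_t+\frac12\Delta-\Phi_j^\eps\Big)f,
\end{equation*}
where
\begin{equation}\label{eq:Phi}
 \Phi_j^\eps(t,y)=\frac1\eps\Big(U^\eps(t,q_j+\sqrt\eps y)
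 +\dot S_j^\eps-\frac12|p_j|^2+\sqrt\eps\,\dot p_j\cdot y\Big).
\end{equation}
Since $\|(\d^\mu K)*|\psi^\eps|^2\|_{L^\infty}\le
\|\d^\mu K\|_{L^\infty}\|\psi^\eps\|^2\lesssim1$, we have
\begin{equation}\label{eq:Phi23}
 |\d_y^\mu\Phi_j^\eps|\lesssim1,\qquad|\mu|=2,3.
\end{equation}
Thus $\Phi_j^\eps$ is admissible, with a constant which may for now depend on
$\eps$ through $\nabla\Phi_j^\eps(t,0)$. Let $u_j^\eps$ be given by
Lemma~\ref{lem:lin}:
\begin{equation}\label{eq:ueps}
 i\d_tu_j^\eps+\frac12\Delta u_j^\eps=\Phi_j^\eps u_j^\eps,\qquad
 u_j^\eps(0)=a_j,\qquad\|u_j^\eps(t)\|^2=m_j.
\end{equation}
The functions $\psi^\eps$ and $\sum_j\T_ju_j^\eps$ solve the same linear
equation, with potential $U^\eps$, and agree at $t=0$. By uniqueness,
\begin{equation}\label{eq:split}
 \psi^\eps=\sum_j\T_ju_j^\eps.
\end{equation}

We now express $\Phi_j^\eps$ in terms of $u^\eps=(u_1^\eps,\dots,u_N^\eps)$.
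Let $\rho^\eps=\sum_{k\ne l}\T_ku_k^\eps\,\overline{\T_lu_l^\eps}$. By
\eqref{eq:split},
\begin{multline*}
 (K*|\psi^\eps|^2)(t,q_j+\sqrt\eps y)\\
 =\sum_k\int K\big(q_{jk}+\sqrt\eps(y-z)\big)|u_k^\eps(t,z)|^2dz
 +(K*\rho^\eps)(t,q_j+\sqrt\eps y).
\end{multline*}
Define
\begin{align*}
 V_j^\eps&=\eps^{-1}\big(V(t,q_j+\sqrt\eps y)-V(t,q_j)
 -\sqrt\eps\,y\cdot\nabla V(t,q_j)\big),\\
 K_{jk}^\eps&=
 \begin{cases}
  K(q_{jk}+\sqrt\eps y)&\text{if }\alpha=1,\\
  \eps^{-1/2}\big(K(q_{jk}+\sqrt\eps y)-K(q_{jk})\big)&\text{if }\alpha=1/2,\\
  \eps^{-1}\big(K(q_{jk}+\sqrt\eps y)-K(q_{jk})
  -\sqrt\eps\,y\cdot\nabla K(q_{jk})\big)&\text{if }\alpha=0,
 \end{cases}\\
 r_j^\eps&=\eps^{\alpha-1}(K*\rho^\eps)(t,q_j+\sqrt\eps y),\qquad
 G_j^\eps=\int y|u_j^\eps|^2dy.
\end{align*}
Insert \eqref{eq:traj} and the actions in \eqref{eq:Phi}. They cancel the
Taylor terms subtracted in $V_j^\eps$ and $K_{jk}^\eps$, with one exception:
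when $\alpha=0$, the convolution produces $G_k^\eps$, while \eqref{eq:S0}
contains $G_k$. We obtain the exact formula
\begin{equation}\label{eq:Psi}
 \Phi_j^\eps=\Psi_j^\eps-\dot\theta_j^\eps,\qquad
 \Psi_j^\eps:=V_j^\eps+\sum_kK_{jk}^\eps*|u_k^\eps|^2+r_j^\eps,
\end{equation}
where
\begin{equation}\label{eq:thetaeps}
 \theta_j^\eps(t):=\kappa\sum_k\int_0^t\nabla K(q_{jk})\cdot
 \frac{G_k^\eps-G_k}{\sqrt\eps}\,ds.
\end{equation}
By Taylor's formula and Assumption~\ref{hyp},
\begin{equation}\label{eq:taylor}
 |\nabla K_{jk}^\eps|\lesssim\br y,\qquad
 |V_j^\eps-V_j^0|+|K_{jk}^\eps-K_{jk}^0|\lesssim\sqrt\eps\br y^3.
\end{equation}

\subsection{Uniform bounds}

\begin{proposition}\label{prop:bound}
We have $\|u_j^\eps(t)\|_{\Sigma^3}\lesssim1$ for all $j$.
\end{proposition}

\begin{proof}
Let $E(t)=\sum_k\|u_k^\eps(t)\|_\Sigma$, which is finite and continuous. Apply
Lemma~\ref{lem:overlap} with $n=1$ and $g=\nabla K(x-\cdot)$. In each product
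of norms, one factor is a conserved $L^2$ norm, so
\begin{equation*}
 |\nabla r_j^\eps|\le\eps^{-1/2}\|(\nabla K)*\rho^\eps\|_{L^\infty}\lesssim E.
\end{equation*}
Since $\nabla V_j^\eps(t,0)=0$, \eqref{eq:Psi} and \eqref{eq:taylor} yield
\begin{equation*}
 |\nabla\Phi_j^\eps(t,0)|\lesssim\sum_k\int\br z|u_k^\eps|^2dz+E\lesssim E.
\end{equation*}
With \eqref{eq:Phi23}, this gives
$|\nabla\Phi_j^\eps(t,y)|\lesssim E(t)+|y|$. Using the mass once more, we get
$\|u_j^\eps\nabla\Phi_j^\eps\|\lesssim E$.

The functions $yu_j^\eps$ and $\nabla u_j^\eps$ solve the equation in
\eqref{eq:ueps} with sources $\nabla u_j^\eps$ and $u_j^\eps\nabla\Phi_j^\eps$,
respectively. By Lemma~\ref{lem:lin}(ii),
$E(t)\lesssim1+\int_0^tE(s)ds$, hence $E\lesssim1$. Therefore $\Phi_j^\eps$ is
admissible with a constant independent of $\eps$, and Lemma~\ref{lem:lin}(i)
concludes the proof.
\end{proof}

\section{Convergence of the envelopes}\label{sec:conv}

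\begin{proposition}\label{prop:conv}
Let $v_j^\eps=e^{-i\theta_j^\eps}u_j^\eps$. Then
$D(t):=\sum_j\|v_j^\eps(t)-u_j(t)\|\lesssim\sqrt\eps$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:bound} and Lemma~\ref{lem:overlap} with $n=3$,
\begin{equation*}
 |r_j^\eps|\lesssim\eps^{\alpha-1}\eps^{3/2}\le\sqrt\eps.
\end{equation*}
Together with \eqref{eq:taylor} and $\br{y-z}\lesssim\br y\br z$, this gives
$|\Psi_j^\eps-Q_j[u^\eps]|\lesssim\sqrt\eps\br y^3$. Next,
$|u_k^\eps|=|v_k^\eps|$, so for $|\beta|\le2$,
\begin{equation}\label{eq:mom}
 \Big|\int z^\beta\left(|u_k^\eps|^2-|u_k|^2\right)dz\Big|
 \le\|v_k^\eps-u_k\|\left(\|z^\beta u_k^\eps\|+\|z^\beta u_k\|\right)
 \lesssim D.
\end{equation}
As $K_{jk}^0$ is a polynomial of degree at most two, we infer
$|Q_j[u^\eps]-Q_j[u]|\lesssim\br y^2D$. Hence
\begin{equation*}
 \big\|(\Psi_j^\eps-Q_j[u])v_j^\eps\big\|
 \lesssim(\sqrt\eps+D)\|\br y^3u_j^\eps\|\lesssim\sqrt\eps+D.
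\end{equation*}
By \eqref{eq:ueps} and \eqref{eq:Psi}, $v_j^\eps$ solves the Schr\"odinger
equation with potential $\Psi_j^\eps$. So $w_j=v_j^\eps-u_j$ satisfies
\begin{equation*}
 i\d_tw_j+\frac12\Delta w_j=Q_j[u]w_j+(\Psi_j^\eps-Q_j[u])v_j^\eps,
 \qquad w_j(0)=0.
\end{equation*}
Lemma~\ref{lem:lin}(ii) gives $D(t)\lesssim\int_0^t(\sqrt\eps+D)ds$, and
Gronwall's lemma applies.
\end{proof}

Since the operators $\T_j$ are unitary, \eqref{eq:split} and
Proposition~\ref{prop:conv} give
\begin{equation}\label{eq:almost}
 \Big\|\psi^\eps(t)-\sum_je^{i\theta_j^\eps(t)}\varphi_j^\eps(t)\Big\|
 \lesssim\sqrt\eps.
\end{equation}
When $\alpha>0$ we have $\theta_j^\eps=0$. This proves Theorems~\ref{th:1} and
\ref{th:12}.

\section{Limiting phase shifts in the case $\alpha=0$}\label{sec:phase}

\begin{proof}[Proof of Theorem~\ref{th:0}]
In view of \eqref{eq:almost}, it remains to prove
$\theta_j^\eps=\theta_j+\O(\sqrt\eps)$. The third derivatives of $V$ and $K$
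are now Lipschitz, so
\begin{align*}
 \nabla V_j^\eps&=\nabla^2V(t,q_j)y
 +\frac{\sqrt\eps}2\nabla^3V(t,q_j)[y,y]+\O\left(\eps|y|^3\right),\\
 \nabla K_{jk}^\eps&=\nabla^2K(q_{jk})y
 +\frac{\sqrt\eps}2\nabla^3K(q_{jk})[y,y]+\O\left(\eps|y|^3\right).
\end{align*}
Moreover $\nabla K\in W^{3,\infty}$, so Lemma~\ref{lem:overlap} with $n=3$
gives $|\nabla r_j^\eps|\lesssim\eps^{-1/2}\eps^{3/2}=\eps$. Insert these three
estimates in Ehrenfest's equation, Lemma~\ref{lem:lin}(iii), and bound the
remainders by Proposition~\ref{prop:bound}:
\begin{equation*}
 \ddot G_j^\eps=-\int\nabla\Psi_j^\eps\,|u_j^\eps|^2dy
 =-(LG^\eps)_j-\sqrt\eps\,F_j[u^\eps]+\O(\eps).
\end{equation*}
The vector $F[u^\eps]$ is a polynomial, with bounded coefficients, in the
moments of order at most two of the densities $|u_k^\eps|^2$. By
\eqref{eq:mom} and Proposition~\ref{prop:conv},
$F[u^\eps]=F[u]+\O(\sqrt\eps)$.

Now $G$ solves \eqref{eq:G}, and $G^\eps$ has the same initial data. Hence
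$H^\eps=(G^\eps-G)/\sqrt\eps$ satisfies
\begin{equation*}
 \ddot H^\eps+LH^\eps=-F[u]+\O(\sqrt\eps),\qquad H^\eps(0)=\dot H^\eps(0)=0.
\end{equation*}
Comparing with the linear equation in \eqref{eq:theta}, we get
$H^\eps=H+\O(\sqrt\eps)$. Then \eqref{eq:thetaeps} gives
$\theta_j^\eps=\theta_j+\O(\sqrt\eps)$.
\end{proof}

\begin{remark}[The phase shifts are not trivial]
From \eqref{eq:theta},
\begin{equation*}
 \theta_j^{(3)}(0)=-\sum_k\nabla K(q_j^0-q_k^0)\cdot F_k[u](0).
\end{equation*}
For $d=1$, $N=2$, $V=0$ and $K=\cos$, this gives
\begin{equation*}
 \theta_1^{(3)}(0)=-\frac12\sin^2(q_1^0-q_2^0)
 \iint(y-z)^2|a_1(y)|^2|a_2(z)|^2dydz,
\end{equation*}
which is nonzero in general. This confirms the observation in \cite{Ca} that
the phase shifts cannot be omitted. In Section~8 of the arXiv version,
however, it is $\ddot\theta_j(0)$ which is said to be nonzero, whereas we find
that it always vanishes. The last computation there pairs $\bar a_{j+1}$ with
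the time derivative of the corrector of index $j$, instead of $j+1$. The
theorems of \cite{Ca} are not affected.
\end{remark}

\end{document}
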